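\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\ii{\sqrt{-1}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Sine{\mathrm{Sine}_\beta}
\newcommand\dTV{d_{\mathrm{TV}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A single gap in a $\beta$-ensemble]{On the distribution of a single gap in a general $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bulk universality at fixed energy implies bulk universality at fixed index for $\beta$-ensembles, for every $\beta>0$ and every confining potential that is $C^1$ near the energy. This gives the limiting law of an individual gap under a purely local Dini condition, with no assumption on the number of cuts or on the edges. The main tool is a total variation bound for the effect of shifting the index, valid for arbitrary weights. As an application, we find the limiting law of the difference between two prescribed consecutive rows in the bulk of a Plancherel random partition.
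\end{abstract}

\maketitle

\section{Introduction}

Bulk universality for a log-gas can be asked either near a given point of the real line or near a particle with a given label. In this paper we deduce the second form from the first. We then use this implication to prove the Wigner--Dyson--Gaudin--Mehta conjecture for individual gaps of $\beta$-ensembles under local hypotheses on the potential.

\subsection{Local statistics of $\beta$-ensembles}

Let $\beta>0$, and let $\mu$ be a $\sigma$-finite Borel measure on $\R$, possibly with atoms. The \emph{$\beta$-ensemble} with $N$ particles and \emph{weight} $\mu$ is the random vector $x_1<\dots<x_N$ with law
\begin{equation}\label{ensemble}
 \frac1Z D(x)\, d\mu(x_1)\cdots d\mu(x_N), \qquad D(x) \coloneqq \prod_{1\le j<k\le N} (x_k-x_j)_+^\beta,
\end{equation}
where we always assume that $0<Z<\infty$. We write $\Sigma \coloneqq \{x_1,\dots,x_N\}$ for the associated point process, and $\cN(t) \coloneqq \#(\Sigma\cap(-\infty,t])$ for its counting function. Thus
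\begin{equation}\label{dual}
 x_i\le t \iff \cN(t)\ge i.
\end{equation}

The principal example is
\begin{equation}\label{potential}
 d\mu(x) = e^{-\beta N V(x)/2}\,dx,
\end{equation}
where $V \colon \R\to\R$ is a fixed \emph{confining potential}, by which we mean a continuous function with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. For $\beta=1,2,4$ this describes the spectrum of an orthogonally, unitarily or symplectically invariant random matrix. The empirical measure $L_N \coloneqq \frac1N\sum_j\delta_{x_j}$ converges weakly in probability to a deterministic \emph{equilibrium measure} $\mu_V$; see \cite[Theorem 2.6.1]{agz}. Call $E\in\R$ a \emph{bulk point} if, on some neighborhood of $E$, the potential $V$ is $C^1$ and $\mu_V$ has a continuous positive density $\rho_V$.

The expected local limit at a bulk point is the $\Sine$ process of Valk\'o--Vir\'ag \cite{vv} and Killip--Stoiciu \cite{ks}, which we normalize to have intensity one. It is simple and stationary. It is also mixing, and hence ergodic, as Assiotis and Suzuki \cite{as} deduced from the estimates of Dumaz and Malvy \cite{dm}. We say that \emph{fixed energy universality} holds at $E$ if
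\begin{equation}\label{fixed-energy}
 N\rho_V(E)(\Sigma-t) \to \Sine \quad\text{for every deterministic sequence } t\to E,
\end{equation}
where the convergence is in distribution for the vague topology.

This form of universality is known in considerable generality. For $\beta=2$, Levin and Lubinsky \cite{ll} proved it at every bulk point. For general $\beta$, Bourgade, Erd\H{o}s and Yau \cite{bey-bulk} proved a version averaged over the energy for convex analytic potentials, and Shcherbina \cite{shcherbina} treated analytic potentials with several cuts. Recently, Bourgade and Huang \cite{bh} characterized $\Sine$ by its loop equations when $\beta$ is rational, and Riabov \cite{riabov} did so for all $\beta>0$. This leads to convergence at an $N$-independent bulk point near which $V$ is $C^2$; see \cite[Theorem 2.13]{riabov}.

\subsection{Gaps with a prescribed index}

Let $\Pi$ be a simple stationary ergodic point process on $\R$ with intensity $0<\kappa<\infty$, and fix $m\ge1$. For $y\in\Pi$, let $\gamma(y)\in\R^m$ be the vector of the $m$ consecutive gaps of $\Pi$ that follow $y$. The law of these gaps at a typical point (the \emph{Palm gap law}) is given by
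$$ \langle F\rangle_\Pi \coloneqq \frac1\kappa\, \E \sum_{y\in\Pi\cap(0,1]} F(\gamma(y)).$$
When $\Pi=\Sine$ and $m=1$, this is the Gaudin--Mehta distribution with parameter $\beta$.

Now let $E$ be a bulk point, let $i$ be an index with
\begin{equation}\label{index}
 i/N \to \mu_V((-\infty,E]),
\end{equation}
and introduce the normalized gaps $g_j \coloneqq N\rho_V(E)(x_{j+1}-x_j)$. \emph{Fixed index universality}, also called \emph{single gap universality}, is the assertion that
\begin{equation}\label{fixed-index}
 \E F(g_i,\dots,g_{i+m-1}) = \langle F\rangle_{\Sine} + o(1)
\end{equation}
for every fixed $m$ and every bounded continuous $F \colon \R^m\to\R$.

For general point processes, \eqref{fixed-energy} does not imply \eqref{fixed-index}, because the label of a particle is not a local observable. For instance, in the Gaussian unitary ensemble (GUE) the count $\cN(0)$ has fluctuations of order $\sqrt{\log N}$ \cite{gustavsson}. By moving that many eigenvalues from one end of the spectrum to the other, one can force $\cN(0)=\lfloor N/2\rfloor$. This has no effect on \eqref{fixed-energy}. But the gap with index $\lfloor N/2\rfloor$ is now the gap containing the origin, and its limiting law is size-biased.

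The asymptotic \eqref{fixed-index} was first proved for GUE by Tao \cite{tao-gap}, who used the determinantal structure to show that $\cN(t)$ is nearly independent of the absence of eigenvalues near $t$. Erd\H{o}s and Yau \cite{ey} proved single gap universality, with a power saving in the error, for $\beta\ge1$ and regular one-cut analytic potentials, by means of a H\"older regularity theory for discrete parabolic equations. Their result extends to regular one-cut $C^4$ potentials \cite{bey-edge}. Bekerman, Figalli and Guionnet \cite{bfg} used transport maps to compare individual gaps for smooth non-critical one-cut potentials with those of the Gaussian $\beta$-ensemble, for all $\beta>0$. Bekerman \cite{bekerman} extended this to non-critical analytic potentials with several cuts. Tail bounds for an individual gap were obtained in \cite{tao-minors} for GUE, and in \cite{johnston} for convex potentials.

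All of these universality theorems make global assumptions on the potential and its equilibrium measure, in contrast to what is known at fixed energy. Erd\H{o}s and Yau observed in \cite[\S1]{ey} that no rigorous relation was available between the two forms of universality, and the two have been developed by separate arguments.

\subsection{New results}

Our main result supplies such a relation, and removes the global regularity assumptions.

\begin{theorem}[Single gap universality]\label{main} Let $\beta>0$, let $V$ be a confining potential, let $E$ be a bulk point, and let $i$ obey \eqref{index}.
\begin{itemize}
\item[(i)] (Fixed energy implies fixed index) If \eqref{fixed-energy} holds, then so does \eqref{fixed-index}. Moreover, the gaps are asymptotically independent of their position: uniformly in $b\in\R$,
$$ \E F(g_i,\dots,g_{i+m-1}) 1_{x_i\le b} = \langle F\rangle_{\Sine}\, \P(x_i\le b)+o(1).$$
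\item[(ii)] (Local criteria) The hypothesis of (i), and hence its conclusion, holds if the modulus of continuity $\omega$ of $V'$ on some neighborhood of $E$ obeys the Dini condition $\int_0^1\omega(r)\frac{dr}{r}<\infty$. When $\beta=2$, it holds at every bulk point.
\end{itemize}
\end{theorem}

In particular, \eqref{fixed-index} holds for all $\beta>0$ if $V$ is $C^{1,\alpha}$ near the bulk point $E$ for some $\alpha>0$. Away from $E$ the potential need only be continuous. The equilibrium measure may have any number of cuts, singular edges, or interior zeros of its density. On the other hand, unlike \cite{ey}, we obtain no rate of convergence.

The proof rests on the following non-asymptotic inequality, which makes no assumption on the weight. For $1\le i\le N$, let
$$ t_i \coloneqq \inf\{t: \P(x_i\le t)\ge 1/2\}, \qquad \sigma_i \coloneqq (\Var \cN(t_i))^{1/2}.$$
Informally, $\sigma_i$ is the number of spacings over which $x_i$ fluctuates around its median $t_i$.

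\begin{theorem}[Index shift inequality]\label{shift} Consider any $\beta$-ensemble \eqref{ensemble}. Let $i,k\ge1$ and $m\ge0$ be integers with $i+k+m\le N$, and write $B_j \coloneqq (x_j,\dots,x_{j+m})$.
\begin{itemize}
\item[(i)] We have
$$ \sup_{t\in\R} \P(x_i\le t<x_{i+k}) \le \dTV(B_i,B_{i+k}) \le \sup_{t\in\R}\P(x_i\le t<x_{i+k+m}).$$
\item[(ii)] With an absolute implied constant, we have
$$ \sup_{t\in\R}\P(x_i\le t<x_{i+k+m}) \ll \frac{k+m}{\sigma_i}.$$
\end{itemize}
\end{theorem}

The two bounds in (i) coincide when $m=0$. The theorem says that the positions of a block of $o(\sigma_i)$ consecutive particles do not reveal a shift of their labels by $o(\sigma_i)$. One can therefore average over that many indices at negligible cost. This yields the following general form of Theorem \ref{main}(i).

\begin{theorem}[Transfer principle]\label{transfer} Consider a sequence of $\beta$-ensembles with arbitrary weights, together with indices $i$ and scaling factors $\rho>0$, all depending on $N$. Let $\Pi$ be a simple stationary ergodic point process of finite positive intensity, and let $U$ be uniform on $[0,1]$ and independent of $\Sigma$. Suppose that $\sigma_i\to\infty$, and that
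\begin{equation}\label{local-limit}
 \rho(\Sigma-t)-U\to\Pi
\end{equation}
in distribution for every deterministic sequence $t=t_i+O(\sigma_i/\rho)$. Then for fixed $m$ and bounded continuous $F \colon \R^m\to\R$, we have uniformly in $b\in\R\cup\{+\infty\}$ that
$$ \E F\big(\rho(x_{i+1}-x_i),\dots,\rho(x_{i+m}-x_{i+m-1})\big)1_{x_i\le b} = \langle F\rangle_\Pi\,\P(x_i\le b)+o(1).$$
\end{theorem}

The shift $U$ is only there to accommodate limits supported on a lattice. If $\rho(\Sigma-t)$ itself converges to $\Pi$, then \eqref{local-limit} follows by stationarity.

Let us describe the ingredients of the proofs and their origins. The density $D$ is log-supermodular, as noted by Baslingker, Krishnapur and Madiman \cite{bkm}. In Section \ref{shift-sec} we use the fact that this inequality survives when the labels of one of the two configurations are shifted. (A comparison with a shifted copy also underlies Sheffield's proof \cite{sheffield} of the log-concavity of heights of random surfaces.) It follows that the likelihood ratio of $B_{i+k}$ against $B_i$ is increasing. The optimal test between the two blocks is then close to a threshold test, and its advantage is bounded by the probability that $\cN(t)$ takes one of $k+m$ given values. To control this we use the anti-concentration bound $\P(\cN(t)=n)\ll(\Var\cN(t))^{-1/2}$. Tao \cite{tao-minors} used this bound, and joint versions of it, to estimate gaps of GUE at a fixed index, deriving them from the representation of $\cN(t)$ as a sum of independent Bernoulli variables. For general weights we derive it from log-concavity.

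Theorem \ref{transfer} is proved in Section \ref{transfer-sec}. To deduce Theorem \ref{main}(i) one must check that $\sigma_i\to\infty$, which we do in Section \ref{fluct-sec} by an argument of Mermin--Wagner type. Theorem \ref{main}(ii) is proved in Section \ref{loop-sec} by verifying the criterion of \cite{bh}, \cite{riabov}. That step uses only existing methods; we give the details because we need \eqref{fixed-energy} along $N$-dependent energies.

\subsection{Application to the Plancherel measure}

The Plancherel measure gives a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$ of $n$ the probability $(\dim\lambda)^2/n!$, where $\dim \lambda$ is the number of standard Young tableaux of shape $\lambda$. For $0<\phi<\pi$, put
$$ \alpha(\phi) \coloneqq \frac2\pi(\sin\phi-\phi\cos\phi),$$
which increases from $0$ to $2$. Let $S_\phi$ be the \emph{discrete sine process}, that is, the determinantal process on $\Z$ with kernel $\frac{\sin(\phi(a-b))}{\pi(a-b)}$. If $t$ is a sequence of integers with $t/\sqrt n\to-2\cos\phi$, then
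\begin{equation}\label{shape}
 n^{-1/2}\,\#\{j\ge1: j-\lambda_j\le t\}\to\alpha(\phi)
\end{equation}
in probability, by the limit shape theorem \cite{ls}, \cite{vk}, and
\begin{equation}\label{boo}
 \{j-\lambda_j-t: j\ge1\}\to S_\phi
\end{equation}
in distribution, by a theorem of Borodin, Okounkov and Olshanski \cite{boo}. The latter is a fixed energy statement. A given row in the bulk has fluctuations of order $\sqrt{\log n}$ \cite{bs}, so \eqref{boo} does not directly describe the diagram near that row. Since Theorem \ref{transfer} allows discrete weights, we can obtain such a description.

\begin{theorem}[Prescribed rows]\label{plancherel} Let $\lambda$ be a Plancherel random partition of $n$, and suppose that $i/\sqrt n\to\alpha(\phi)$ for some $0<\phi<\pi$. Then for fixed $m$, the vector
$$ (\lambda_{j}-\lambda_{j+1}+1)_{i\le j<i+m}$$
converges in distribution to the $m$ gaps following $0$ in $S_\phi$, conditioned on $0\in S_\phi$. In particular,
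$$ \P(\lambda_i=\lambda_{i+1})\to\frac{\phi^2-\sin^2\phi}{\pi\phi}.$$
\end{theorem}

For example, when $i=\lfloor 2\sqrt n/\pi\rfloor$, the rows $i$ and $i+1$ have equal length with probability $\frac12-\frac{2}{\pi^2}+o(1)$. We prove Theorem \ref{plancherel} in Section \ref{plancherel-sec}.

\section{Notation}

The notations $X\ll Y$, $Y \gg X$ and $X=O(Y)$ all mean that $|X|\le CY$ for a constant $C$. In Sections \ref{lc-sec} and \ref{shift-sec} this constant is absolute. Afterwards it may depend on the fixed data, such as $\beta,V,E,\Pi,m$, and $N$ is taken to be large. A quantity is $o(1)$ if it tends to zero as $N\to\infty$ with all auxiliary parameters held fixed. We write $\|X\|_p \coloneqq (\E|X|^p)^{1/p}$ and $\dTV(X,Y) \coloneqq \sup_A|\P(X\in A)-\P(Y\in A)|$.

Vectors are ordered coordinatewise, and $\wedge$, $\vee$ denote the coordinatewise minimum and maximum. Divided differences are written $f[x,y] \coloneqq \frac{f(x)-f(y)}{x-y}$, with $f[x,x] \coloneqq f'(x)$.

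\section{Log-concave integer random variables}\label{lc-sec}

An integer-valued random variable $X$ is \emph{log-concave} if its probabilities $\pi_n \coloneqq \P(X=n)$ obey
\begin{equation}\label{lc}
 \pi_a\pi_b\le\pi_{a+1}\pi_{b-1}\quad\text{whenever } a<b.
\end{equation}
Equivalently, the support of $X$ is an interval of integers on which $\log\pi_n$ is concave. We need the following standard facts; see \cite{bmm} for sharper statements.

\begin{lemma}[Anti-concentration]\label{anti} Let $X$ be log-concave.
\begin{itemize}
\item[(i)] If $\pi_n>0$, then $\E(X-n)^2\ll\pi_n^{-2}$. In particular, $\sup_n\pi_n\ll(\Var X)^{-1/2}$.
\item[(ii)] If $\P(0\le X\le L)\ge1/2$ for some $L\ge1$, then $\E X^2\ll L^2$.
\end{itemize}
\end{lemma}

\begin{proof} Let $d \coloneqq \lceil 2/\pi_n\rceil$. Since probabilities sum to at most one, there is $1\le e\le d$ with $\pi_{n+e}\le\pi_n/2$. By log-concavity, $\pi_{n+r}\le\pi_n2^{-r/d}$ for all $r\ge d$. The same bound holds for $\pi_{n-r}$. Hence
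$$\E(X-n)^2\le d^2+2\pi_n\sum_{r\ge d}r^22^{-r/d}\ll d^2+\pi_nd^3\ll\pi_n^{-2},$$
which is (i). In (ii), some $0\le n\le L$ has $\pi_n\gg1/L$, and we apply (i).
\end{proof}

\section{Shifting the index}\label{shift-sec}

In this section we work with an arbitrary $\beta$-ensemble and prove Theorem \ref{shift}. We use the four functions theorem of Ahlswede and Daykin \cite{ad}, in the form given by Karlin and Rinott \cite[Theorem 2.1]{kr}: if $f_1,\dots,f_4$ are non-negative Borel functions on $\R^d$ with
$$f_1(z)f_2(z')\le f_3(z\wedge z')f_4(z\vee z')$$
for all $z,z'$, then $\int f_1\int f_2\le\int f_3\int f_4$, the integrals being taken against any one product of $\sigma$-finite measures. Its hypothesis will come from the following inequality.

\begin{lemma}[Shifted lattice inequality]\label{lattice} Let $1\le k\le N$. For all $z,z'\in\R^{N-k}$ and $s,s'\in\R^k$, we have
$$ D(z,s)\,D(s',z')\le D(z\wedge z',s)\,D(s',z\vee z').$$
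\end{lemma}

\begin{proof} We compare the two sides factor by factor. Factors involving only $s$, or only $s'$, are the same on both sides. A factor $(s_l-z_j)_+$ does not decrease when $z$ is replaced by $z\wedge z'$, and a factor $(z'_j-s'_l)_+$ does not decrease when $z'$ is replaced by $z\vee z'$. For the remaining factors, we need
$$ (b-a)_+(b'-a')_+\le(b\wedge b'-a\wedge a')_+(b\vee b'-a\vee a')_+$$
for real $a,b,a',b'$. We may assume that the left side is positive and, by symmetry, that $a\le a'$. If $b\le b'$ there is equality. Otherwise $a\le a'<b'<b$, and the right side exceeds the left by $(a'-a)(b-b')\ge0$.
\end{proof}

\begin{lemma}[Counts are log-concave]\label{counts} For all real $c<t$, the random variables $\cN(t)$ and $\#(\Sigma\cap(c,t])$ are log-concave.
\end{lemma}

\begin{proof} Let $D_n(x)$ be equal to $D(x)$ if exactly $n$ coordinates of $x$ are at most $t$, and to zero otherwise. Let $0\le a<b\le N$. We claim that
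\begin{equation}\label{dab}
 D_a(z,s)D_b(s',z')\le D_{b-1}(z\wedge z',s)D_{a+1}(s',z\vee z')
\end{equation}
for $z,z'\in\R^{N-1}$ and $s,s'\in\R$. Indeed, if the left side is positive, then $s'\le t<s$, and the coordinates of $z$ and $z'$ that are at most $t$ are the first $a$ and the first $b-1$ respectively. As $b-1\ge a$, the vectors $z\wedge z'$ and $z\vee z'$ have $b-1$ and $a$ such coordinates respectively. So \eqref{dab} follows from Lemma \ref{lattice}. Integrating in $s,s'$ and applying the four functions theorem in $z,z'$, we obtain \eqref{lc} for $\cN(t)$.

Next suppose that $\mu(\{c\})=0$, and let $\theta(x) \coloneqq 1/(c-x)$. Since
$$|\theta(x)-\theta(y)|=\frac{|x-y|}{|x-c|\,|y-c|},$$
the set $\theta(\Sigma)$ is again a $\beta$-ensemble. Its weight is the pushforward under $\theta$ of the measure $|x-c|^{\beta(N-1)}d\mu(x)$, and its counting function at $\theta(t)$ is $\#(\Sigma\cap(c,t])$. This variable is therefore log-concave. If $c$ is an atom of $\mu$, we approach $c$ from the right by non-atoms and pass to the limit in \eqref{lc}.
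\end{proof}

\begin{remark} For $\beta=2$ these counts are distributed as sums of independent Bernoulli variables. Nikeghbali \cite{nikeghbali} has recently shown that this is true of $\cN(t)$ for all $\beta>0$, when the weight has a continuous positive density on an interval. In those cases the log-concavity is already known.
\end{remark}

\begin{proof}[Proof of Theorem \ref{shift}] The lower bound in (i) is obtained by testing whether the first coordinate of the block is at most $t$.

For the upper bound, we may assume that $\mu$ is finite and has bounded support. Indeed, restricting $\mu$ to an increasing sequence of bounded sets of finite measure that exhausts $\R$ amounts to conditioning the ensemble on events of probability tending to one, and both sides of the inequality converge.

For $y=(y_0,\dots,y_m)\in\R^{m+1}$, define $p(y)$ by setting $(z_i,\dots,z_{i+m})=y$ in $D(z,s)/Z$ and integrating all the other coordinates of $z\in\R^{N-k}$ and $s\in\R^k$ against $\mu$. Define $q(y)$ in the same way from $D(s,z)/Z$. Then $p$ and $q$ are continuous, and are the densities of $B_i$ and $B_{i+k}$ with respect to $\mu^{\otimes(m+1)}$. Both vanish unless $y_0<\dots<y_m$. Integrate Lemma \ref{lattice} in $s,s'$, and apply the four functions theorem to the coordinates of $z,z'$ outside the block. This gives
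$$p(y')q(y)\le p(y\wedge y')q(y\vee y')$$
for all $y,y'$. In particular,
\begin{equation}\label{mlr}
 p(y')q(y)\le p(y)q(y')\quad\text{whenever } y\le y'.
\end{equation}

Consider the open sets
$$ A \coloneqq \{y: q(y)>p(y)\},\qquad A^+ \coloneqq \{y': y'\ge y\text{ for some } y\in A\}.$$
If $y\in A$, $y'\ge y$ and $p(y')>q(y')$, then $p(y')q(y)>q(y')p(y)$, contradicting \eqref{mlr}. Thus $q=p$ on $A^+\setminus A$, and
\begin{equation}\label{tv}
 \dTV(B_i,B_{i+k})=\int_{A^+}(q-p)\,d\mu^{\otimes(m+1)}\le\P(B_{i+k}\in A^+,\ B_i\notin A^+).
\end{equation}
Let $t \coloneqq \inf\{y_m: y\in A\}$. If $x_i>t$, then some $y\in A$ has $y_m<x_i$. As $y$ is increasing, this forces $y\le B_i$, so that $B_i\in A^+$. If $B_{i+k}\in A^+$, then $x_{i+k+m}\ge y_m$ for some $y\in A$, and $y_m>t$ because $A$ is open. Hence the event in \eqref{tv} is contained in $\{x_i\le t<x_{i+k+m}\}$, which is empty if $t$ is infinite. This proves (i).

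We turn to (ii), and write $\ell \coloneqq k+m$. By the definition of $t_i$ we have $\P(x_i\le t_i)\ge1/2$ and $\P(x_{i+1}\le t_i)\le\P(x_i<t_i)\le1/2$. So by \eqref{dual}, $i$ is a median of $\cN(t_i)$. Let $M \coloneqq \max_n\P(\cN(t_i)=n)$ and $r \coloneqq \lfloor1/(4M)\rfloor$. Then
\begin{equation}\label{quarter}
 \P(\cN(t_i)\ge i+r)\ge\frac14,\qquad\P(\cN(t_i)\le i-r)\ge\frac14,
\end{equation}
and Lemmas \ref{anti}(i) and \ref{counts} give $\sigma_i\ll 1/M\ll r+1$. If $r<2\ell$ the claim is therefore trivial, so assume that $r\ge2\ell$.

Let $t\in\R$ and $i\le n<i+\ell$. Since $\cN$ is non-decreasing, \eqref{quarter} shows that $|\cN(t)-n|\ge r/2$ with probability at least $1/4$; one uses the first bound if $t\ge t_i$, and the second if $t\le t_i$. Thus $\E(\cN(t)-n)^2\gg r^2$. Applying Lemma \ref{anti}(i) to $\cN(t)$, we get
$$\P(\cN(t)=n)\ll\frac1r\ll\frac1{\sigma_i}.$$
Summing over the $\ell$ values of $n$ and using \eqref{dual}, we obtain (ii).
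\end{proof}

We note two further consequences of this argument. Since a median lies within one standard deviation of the mean, and since $r\le N-i$ by \eqref{quarter}, we have
\begin{equation}\label{median}
 \E(\cN(t_i)-i)^2\le2\sigma_i^2,\qquad \sigma_i\ll N-i+1.
\end{equation}

\section{From fixed energy to fixed index}\label{transfer-sec}

We now prove Theorem \ref{transfer}. After an affine change of variables we may take $t_i=0$ and $\rho=1$. We may also assume that $0\le F\le1$. Write $\sigma \coloneqq \sigma_i$ and $\langle F\rangle \coloneqq \langle F\rangle_\Pi$, and let $\kappa$ be the intensity of $\Pi$. For $j\le N-m$, let $\gamma_j$ be the vector of the $m$ gaps following $x_j$. For an interval $J$, put
$$ S(J) \coloneqq \sum_{j\le N-m:\ x_j\in J}F(\gamma_j),\qquad S_\Pi(J) \coloneqq \sum_{y\in\Pi\cap J}F(\gamma(y)).$$

\subsection{Averages over an interval of energies}

By the mean ergodic theorem,
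$$ \eta(L) \coloneqq \frac1L\E\big|S_\Pi((0,L])-\kappa\langle F\rangle L\big|\to0\quad\text{as } L\to\infty.$$
Fix $L\ge1$, and let $t=O(\sigma)$. Almost surely, $\Pi$ is simple, avoids $0$ and $L$, and has infinitely many positive points. At such a configuration the sum defining $S_\Pi((0,L])$ is continuous for the vague topology. So by \eqref{local-limit}, $S(t+U+(0,L])$ converges in distribution to $S_\Pi((0,L])$.

These variables are bounded by $\#(\Sigma\cap(t,t+L+1])$. This count is tight by \eqref{local-limit}, and hence bounded in $L^2$ by Lemmas \ref{counts} and \ref{anti}(ii). We can thus pass to the limit in first moments. As the sequence $t$ was arbitrary, for each fixed $A$ we have
\begin{equation}\label{window}
 \sup_{|t|\le A\sigma}\E\big|S(t+U+(0,L])-\kappa\langle F\rangle L\big|\le\eta(L)L+o(1).
\end{equation}

Fix real $a<a'$. There is a deterministic set of $(a'-a)\sigma/L+O(1)$ integers $r$ for which the windows $rL+U+(0,L]$ cover $(a\sigma,a'\sigma]$, and all but $O(1)$ of these windows always lie inside that interval. Sum \eqref{window} over these windows, divide by $\sigma$, and send first $N$ and then $L$ to infinity. Since $\sigma\to\infty$, we obtain
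\begin{equation}\label{lln}
 \frac1\sigma S((a\sigma,a'\sigma])\to\kappa\langle F\rangle(a'-a)
\end{equation}
in probability. This applies in particular with $F$ replaced by $1$.

\subsection{Averages over an interval of indices}

Write $F_j \coloneqq F(\gamma_j)-\langle F\rangle$, and define
$$T(n) \coloneqq \sum_{1\le j\le\min(n,N-m)}F_j,$$
which is a $1$-Lipschitz function of $n\in\Z$. By \eqref{lln}, for each fixed real $a$ we have
$$ \frac{\cN(a\sigma)-\cN(0)}{\sigma}\to\kappa a,\qquad\frac{T(\cN(a\sigma))-T(\cN(0))}{\sigma}\to0$$
in probability. Apply this simultaneously to all $a$ in a finite grid of mesh $\delta$ in $[-A/\kappa,A/\kappa]$. With probability $1-o(1)$, every integer $n$ with $|n-\cN(0)|\le A\sigma$ then lies within $O(\delta\sigma)$ of one of the values $\cN(a\sigma)$. Using the Lipschitz property and letting $\delta\to0$, we conclude that
$$ \frac1\sigma\max_{|n-\cN(0)|\le A\sigma}|T(n)-T(\cN(0))|\to0$$
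in probability, for each fixed $A$.

Let $\eps>0$ be small and fixed, and let $K \coloneqq \lfloor\eps\sigma\rfloor$. By \eqref{median}, we have $i+K+m\le N$ for large $N$, and $(i-\cN(0))/\sigma$ is tight. Hence
\begin{equation}\label{index-average}
 \frac1K\sum_{j=i}^{i+K-1}F_j=\frac{T(i+K-1)-T(i-1)}{K}\to0
\end{equation}
in probability. The convergence also holds in $L^1$, since $|F_j|\le1$.

It remains to remove the average. For $i\le j<i+K$, the variable $F_j1_{x_j\le b}$ is one and the same bounded function of the block $B_j$. By Theorem \ref{shift}, both $\dTV(B_i,B_j)$ and $\P(x_i\le b<x_j)$ are $O(\eps)$ for large $N$. Therefore
$$\E F_i1_{x_i\le b}=\E F_j1_{x_j\le b}+O(\eps)=\E F_j1_{x_i\le b}+O(\eps).$$
Averaging in $j$ and using \eqref{index-average}, we find that $\E F_i1_{x_i\le b}=O(\eps)+o(1)$ uniformly in $b$. Letting $\eps\to0$ completes the proof of Theorem \ref{transfer}.

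\section{Fluctuations of a single particle}\label{fluct-sec}

In this section we prove Theorem \ref{main}(i), so we take the weight \eqref{potential} and assume \eqref{fixed-energy}.

The distribution function of $\mu_V$ is continuous and strictly increasing near $E$. The convergence of $L_N$, together with \eqref{index}, then shows that $t_i\to E$, and that $\cN(t_i)/N$ converges in probability to a constant. Hence $\sigma_i=o(N)$. So \eqref{fixed-energy} gives \eqref{local-limit} with $\rho=N\rho_V(E)$ and $\Pi=\Sine$. By Theorem \ref{transfer}, it only remains to show that
\begin{equation}\label{diverge}
 \sigma_i\to\infty.
\end{equation}

Introduce the coordinates $u_j \coloneqq N(x_j-t_i)$. We first claim that
\begin{equation}\label{density-bound}
 \big\|\#\{j:|u_j|\le r\}\big\|_2\ll r\quad\text{for all } r\ge1.
\end{equation}
For any sequence $t\to E$, the count $\#(\Sigma\cap(t,t+1/N])$ is tight by \eqref{fixed-energy}, and hence bounded in $L^2$ by Lemmas \ref{counts} and \ref{anti}(ii). It follows that there is a fixed $\delta>0$ for which this $L^2$ bound holds uniformly over $|t-E|\le\delta$ and large $N$; otherwise a diagonal argument would produce a sequence $t\to E$ violating it. The triangle inequality now gives \eqref{density-bound} for $r\le\delta N/4$. For larger $r$ it is trivial, as there are only $N$ particles.

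The next lemma shows that no particle is localized on the scale of the spacing. The proof compares the ensemble with two opposite deformations of itself. This is the approach of Pfister \cite{pfister} to the Mermin--Wagner theorem; see also \cite{mp}.

\begin{lemma}[Delocalization]\label{deloc} For every fixed $A\ge1$, we have $\P(|u_i|\le A)=o(1)$.
\end{lemma}

\begin{proof} Fix $R\ge A$ and an integer $M\ge2$. Let $\psi(u) \coloneqq 1$ for $|u|\le R$, and
$$\psi(u) \coloneqq \Big(1-\frac{\log_2(|u|/R)}{M}\Big)_+$$
for $|u|>R$. We begin by estimating the quantity $Q \coloneqq \sum_{j,k}\psi[u_j,u_k]^2$, which is almost surely well defined.

Partition $\R$ into the shells $I_0 \coloneqq \{|u|\le R\}$ and $I_a \coloneqq \{2^{a-1}R<|u|\le2^aR\}$ for $a\ge1$. Let $u\in I_a$ and $v\in I_b$ with $a\le b$. Then $\psi[u,v]=0$ if $a>M$, and in all cases
$$\psi[u,v]\ll\frac{1+b-a}{M2^bR}.$$
For $b\le a+1$ this follows from the bound on $\psi'$ and the evenness of $\psi$. For $b\ge a+2$ it follows from $|u-v|\ge2^{b-2}R$ and $|\psi(u)-\psi(v)|\le(1+b-a)/M$. By \eqref{density-bound} and the Cauchy--Schwarz inequality, the expected number of pairs $(j,k)$ with $u_j\in I_a$ and $u_k\in I_b$ is $O(2^{a+b}R^2)$. Thus
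\begin{equation}\label{eq}
 \E Q\ll\frac1{M^2}\sum_{a=0}^M\sum_{b\ge a}(1+b-a)^22^{a-b}\ll\frac1M,
\end{equation}
with a constant independent of $R$ and $M$.

For $|s|\le R/2$, the function $s\psi$ has Lipschitz constant at most $1/2$. So $T_s(u) \coloneqq u+s\psi(u)$ is an increasing bi-Lipschitz bijection of $\R$. Let $P$ be the probability density of $(u_1,\dots,u_N)$, and define
$$P_s(u_1,\dots,u_N) \coloneqq P(T_s(u_1),\dots,T_s(u_N))\prod_j(1+s\psi'(u_j)).$$
Almost everywhere on the set $u_1<\dots<u_N$, we have
$$\frac{P_sP_{-s}}{P^2}=\prod_{j<k}\big(1-s^2\psi[u_j,u_k]^2\big)^\beta\ \prod_j\big(1-s^2\psi'(u_j)^2\big)e^{-\beta N\Delta_j/2},$$
where
$$\Delta_j \coloneqq V\Big(x_j+\frac{s\psi(u_j)}N\Big)+V\Big(x_j-\frac{s\psi(u_j)}N\Big)-2V(x_j).$$
If $|u_j|>2^MR$ then $\Delta_j=0$. Otherwise $N\Delta_j=o(1)$ uniformly, because $V$ is $C^1$ near $E$. Hence
$$\log\frac{P_sP_{-s}}{P^2}\ge-O(R^2Q)-o(1)\,\#\{j:|u_j|\le2^MR\}.$$
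By \eqref{density-bound}, \eqref{eq} and Markov's inequality, there is an event $G$ of probability $1-O(R^2/M)-o(1)$ on which $P_sP_{-s}\ge P^2/4$ for all $|s|\le R/2$. On $G$ we then have $P\le P_s+P_{-s}$.

Integrate this inequality over $G\cap\{|u_i|\le A\}$. Since $T_s$ is translation by $s$ on $[-A,A]$, a change of variables gives
$$\P(G\cap\{|u_i|\le A\})\le\P(|u_i-s|\le A)+\P(|u_i+s|\le A).$$
As $\int_\R\P(|u_i-s|\le A)\,ds=2A$, averaging over $0\le s\le R/2$ yields
$$\P(|u_i|\le A)\le\frac{4A}R+O\Big(\frac{R^2}M\Big)+o(1).$$
The lemma follows on sending $N$, then $M$, then $R$ to infinity.
\end{proof}

Now suppose that \eqref{diverge} fails, and pass to a subsequence on which $\sigma_i$ is bounded. By \eqref{median}, there is a constant $B$ such that $|\cN(t_i)-i|\le B$ with probability at least $3/4$. By \eqref{fixed-energy}, there is a constant $A$ such that, with probability at least $3/4$ for large $N$, both of the intervals $(t_i-A/N,t_i]$ and $(t_i,t_i+A/N]$ contain more than $B$ particles. When both events occur we have
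$$\cN(t_i-A/N)<i\le\cN(t_i+A/N),$$
and so $|u_i|\le A$. This contradicts Lemma \ref{deloc}, and Theorem \ref{main}(i) is proved.

\section{Loop equation calculations}\label{loop-sec}

We now prove Theorem \ref{main}(ii), that is, we verify \eqref{fixed-energy}.

When $\beta=2$, the process $\Sigma$ is determinantal with the weighted Christoffel--Darboux kernel $K_N$. By \cite[Theorem 1.1]{ll} and \cite{totik}, if $V'$ and $\rho_V$ are continuous and $\rho_V$ is positive near $E$, then
$$\frac{K_N(t,t)}N\to\rho_V(t),\qquad\frac1{K_N(t,t)}K_N\Big(t+\frac u{K_N(t,t)},t+\frac v{K_N(t,t)}\Big)\to\frac{\sin\pi(u-v)}{\pi(u-v)},$$
uniformly for $t$ near $E$ and bounded $u,v$. This gives \eqref{fixed-energy}.

For general $\beta$ we use the following characterization. Call a function on $\C\setminus\R$ \emph{particle-generated} if it has the form
$$s(w)=b+cw+\int_\R\Big(\frac1{u-w}-\frac u{1+u^2}\Big)\,d\xi(u),$$
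where $b\in\R$, $c\ge0$, and $\xi$ is a sum of unit masses with $\int(1+u^2)^{-1}d\xi(u)<\infty$.

\begin{theorem}[{\cite[Corollary 2.8]{riabov}; for rational $\beta$, \cite[Theorem 1.5]{bh}}]\label{character} Let $s$ be a random particle-generated function such that each $s(w)$ has finite moments of all orders. Suppose that
\begin{equation}\label{hierarchy}
\begin{split}
 &\E\Big(s(w)^2+\frac{2-\beta}\beta s'(w)+1\Big)\prod_{l=1}^ps(w_l)\\
 &\qquad+\frac2\beta\sum_{l=1}^p\E\,\big(\partial_{w_l}s[w,w_l]\big)\prod_{l'\ne l}s(w_{l'})=0
\end{split}
\end{equation}
for all $p\ge0$ and $w,w_1,\dots,w_p\in\C\setminus\R$. Then $\xi$ has the law of $\Sine$ dilated by $\pi$.
\end{theorem}

Assume the Dini condition, and fix a sequence $t\to E$. In this section we put $a \coloneqq \pi\rho_V(E)$ and
$$u_j \coloneqq aN(x_j-t),\qquad s_N(w) \coloneqq \sum_j\frac1{u_j-w}+\frac{V'(t)}{2a}.$$
We will show that $s_N$ is tight and that its limit points obey \eqref{hierarchy}.

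\subsection{Integration by parts}

Let $\chi$ be a fixed smooth function that equals $1$ near $E$ and has compact support in the neighborhood on which the Dini condition holds. For non-real $z$, write
$$v_z(x) \coloneqq \frac{\chi(x)}{x-z}=\frac1{x-z}-r_z(x).$$
The function $r_z$ vanishes near $E$, and $r_z,r_z'$ are uniformly bounded as long as the real part of $z$ is close to $E$. For a probability measure $\nu$, let $m_\nu(z) \coloneqq \int\frac{d\nu(x)}{x-z}$ and
$$\Lambda_z(\nu) \coloneqq \int V'v_z\,d\nu-\iint v_z[x,y]\,d\nu(x)d\nu(y).$$
The divided difference of $\frac1{x-z}$ is $-\frac1{(x-z)(y-z)}$. Completing the square, we get
\begin{equation}\label{square}
 \Lambda_z(\nu)=\Big(m_\nu(z)+\frac{V'(t)}2\Big)^2+W_{t,z}(\nu),
\end{equation}
where
\begin{equation}\label{w-def}
 W_{t,z}(\nu) \coloneqq \int\frac{\chi(x)V'(x)-V'(t)}{x-z}\,d\nu(x)+\iint r_z[x,y]\,d\nu(x)d\nu(y)-\frac{V'(t)^2}4.
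\end{equation}

Let $G$ be a smooth bounded symmetric function of the particles with bounded gradient, and let $P$ now denote their symmetrized density on $\R^N$. Since $|x|^\beta$ is locally absolutely continuous for all $\beta>0$, we have $\sum_j\int\partial_{x_j}(v_z(x_j)GP)\,dx=0$. Expanding and symmetrizing, this becomes
\begin{equation}\label{ibp}
 \E\Big(\Lambda_z(L_N)-\frac{2-\beta}{\beta N^2}\sum_jv_z'(x_j)\Big)G-\frac2{\beta N^2}\E\sum_jv_z(x_j)\partial_{x_j}G=0.
\end{equation}

We take $z=t+w/(aN)$ and $G=\prod_{l=1}^ps_N(w_l)$, where $w,w_1,\dots,w_p$ have bounded real parts. Then $m_{L_N}(z)+V'(t)/2=as_N(w)$, and
\begin{align*}
 -\frac1{N^2}\sum_jv_z'(x_j)&=a^2s_N'(w)+O(1/N),\\
 -\frac1{N^2}\sum_jv_z(x_j)\partial_{x_j}s_N(w_l)&=a^2\sum_j\frac1{(u_j-w)(u_j-w_l)^2}+O(1/N).
\end{align*}
In the second line we used that $|u_j-w_l|\gg N$ whenever $r_z(x_j)\ne0$. The sum on its right side is $\partial_{w_l}s_N[w,w_l]$. Writing $q_N(w) \coloneqq W_{t,z}(L_N)/a^2$, we deduce from \eqref{square} and \eqref{ibp} that
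\begin{equation}\label{approx}
\begin{split}
 &\E\Big(s_N(w)^2+\frac{2-\beta}\beta s_N'(w)+q_N(w)\Big)\prod_{l=1}^ps_N(w_l)\\
 &\quad+\frac2\beta\sum_{l=1}^p\E\,\big(\partial_{w_l}s_N[w,w_l]\big)\prod_{l'\ne l}s_N(w_{l'})\ll\frac1N\E\prod_{l=1}^p(1+|s_N(w_l)|),
\end{split}
\end{equation}
with a constant depending on $p$.

\subsection{Moment bounds}

We bound the moments of $s_N$ by using \eqref{approx} itself, as in \cite{bmp}. Fix an integer $k\ge2$, on which constants may depend, and let
$$H \coloneqq \sup_{y\ge1}\|s_N(\ii y)\|_{2k}.$$
This is finite for each $N$. Let $w$ be either a fixed non-real number or of the form $\ii y$ with $y\ge1$, so that $|u-w|\gg1+|u|$ for real $u$. Observe that
$$2^{-l}\#\{j:|u_j|\le2^l\}\le2\Im s_N(\ii\,2^l).$$
For small fixed $\delta>0$, a dyadic decomposition therefore gives
\begin{equation}\label{near}
 \Big\|\int_{|x-t|\le\delta}\frac{|V'(x)-V'(t)|}{|x-z|}\,dL_N(x)\Big\|_{2k}\ll H\sum_{1\le2^l\le2aN\delta}\omega\Big(\frac{2^l}{aN}\Big)\ll H\int_0^{4\delta}\omega(r)\frac{dr}r,
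\end{equation}
with constants independent of $\delta$. For a fixed $\delta$, all the other contributions to \eqref{w-def} are bounded. Hence $\|q_N(w)\|_{2k}\ll1+H$.

Now apply \eqref{approx} with $w=\ii y$, $y\ge1$, and $p=2k-2$, taking $k-2$ of the $w_l$ equal to $w$ and $k$ of them equal to $\overline w$. The term containing $s_N(w)^2$ is then $\E|s_N(w)|^{2k}$. Both $|s_N'(w)|$ and $|\partial_{w_l}s_N[w,w_l]|$ are at most
$$\sum_j\frac1{|u_j-w|^2}=\frac{\Im s_N(w)}y\le|s_N(w)|.$$
By H\"older's inequality, every other term of \eqref{approx} is $O((1+H)^{2k-1})$. Taking the supremum in $y$ gives $H^{2k}\ll(1+H)^{2k-1}$, and so
\begin{equation}\label{h-bound}
 H\ll1.
\end{equation}

\subsection{Passing to the limit}

Let $W_* \coloneqq W_{E,E}(\mu_V)$. This is a real number, and the first integral defining it converges absolutely by the Dini condition and the boundedness of $\rho_V$ near $E$.

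Fix $w$. Split the first integral in \eqref{w-def} with a continuous cutoff at distance comparable to $\delta$ from $E$. By \eqref{near} and \eqref{h-bound}, the inner part is small in $L^{2k}$ when $\delta$ is small, uniformly for large $N$. The remaining integrands converge uniformly, as $t,z\to E$, to bounded continuous functions, and $L_N\to\mu_V$ in probability. It follows that $q_N(w)\to W_*/a^2$ in $L^{2k}$.

To evaluate $W_*$, take $G=1$ and a fixed $z=E+\ii\eta$ with $\eta>0$ in \eqref{ibp}. Letting $N\to\infty$ gives $\Lambda_z(\mu_V)=0$. By \eqref{square} with $t=E$, and dominated convergence,
$$\Big(m_{\mu_V}(E+\ii\eta)+\frac{V'(E)}2\Big)^2\to-W_*\quad\text{as }\eta\to0.$$
The imaginary part of the expression in parentheses tends to $\pi\rho_V(E)=a>0$. As its square has a real limit, its real part tends to zero. Thus $W_*=a^2$, and $q_N(w)\to1$ in every $L^{2k}$.

Finally, we use some standard consequences of the integral representation of a particle-generated function $s$. On each compact subset of $\C\setminus\R$, the function $s$ and its derivatives are $O(|s(\ii)|)$. The particle-generated functions with $|s(\ii)|\le C$ form a compact set for locally uniform convergence, and this convergence implies vague convergence of the measures $\xi$. So by \eqref{h-bound}, the sequence $s_N$ is tight, its limit points have finite moments of all orders, and we may pass to the limit in \eqref{approx}. Every limit point obeys \eqref{hierarchy}. By Theorem \ref{character}, the process $aN(\Sigma-t)$ converges to $\Sine$ dilated by $\pi$. This is \eqref{fixed-energy}, and the proof of Theorem \ref{main} is complete.

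\section{Rows of a Plancherel partition}\label{plancherel-sec}

We now prove Theorem \ref{plancherel}. Let $\Pi \coloneqq S_\phi-U$, with $U$ uniform on $[0,1]$ and independent of $S_\phi$. The process $S_\phi$ is mixing under integer translations, because its kernel decays at infinity. Hence $\Pi$ is a simple stationary ergodic process on $\R$. Its Palm gap law is the law of the gaps following $0$ in $S_\phi$, given that $0\in S_\phi$.

Fix a continuous $F \colon \R^m\to[0,1]$. For $k\ge0$, let $f_n(k)$ be the expectation of
$$F\big((\lambda_j-\lambda_{j+1}+1)_{i\le j<i+m}\big)$$
when $\lambda$ is a Plancherel partition of $k$. Here the row $i$ is the one attached to $n$. We must show that $f_n(n)\to\langle F\rangle_\Pi$. The formula for $\P(\lambda_i=\lambda_{i+1})$ then follows by evaluating $\P(0,1\in S_\phi)/\P(0\in S_\phi)$.

\subsection{The Poissonized measure}

Fix $c\in\R$, and let $\theta \coloneqq n+c\sqrt n$. Let $\lambda$ be a Plancherel partition whose size $k_\theta$ is Poisson with mean $\theta$. Put $N \coloneqq 2n$, and condition on the event that $\lambda$ has at most $N$ rows, which has probability $1-o(1)$. With $h_j \coloneqq \lambda_j+N-j$, the Frobenius formula reads
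$$\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{j<l\le N}(h_j-h_l)}{\prod_{j\le N}h_j!}.$$
Consequently the points $x_j \coloneqq j-\lambda_j$, $1\le j\le N$, form a $\beta$-ensemble with
$$\beta=2,\qquad\mu=\sum_{h\ge0}\frac{\theta^h}{(h!)^2}\delta_{N-h},$$
and $x_{j+1}-x_j=\lambda_j-\lambda_{j+1}+1$. Since $k_\theta/n\to1$ in probability, the limits \eqref{shape} and \eqref{boo} remain valid for this ensemble.

We check the hypotheses of Theorem \ref{transfer} with $\rho=1$. By \eqref{shape} we have $t_i/\sqrt n\to-2\cos\phi$, and $\cN(t_i)$ lies in a deterministic interval of length $o(\sqrt n)$ with probability $1-o(1)$. By Lemmas \ref{counts} and \ref{anti}(ii), applied to a translate of $\cN(t_i)$, we get $\sigma_i=o(\sqrt n)$. So \eqref{boo} applies at $\lfloor t\rfloor$ whenever $t=t_i+O(\sigma_i)$. As $\Pi$ is stationary, the fractional part of $t$ does not affect the limit, and \eqref{local-limit} follows.

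The ensemble is determinantal on $\Z$, with a real symmetric projection kernel $K$ of rank $N$. Therefore
$$\sigma_i^2=\sum_{a\le t_i<b}K(a,b)^2=\sum_{a\le t_i<b}\big(\P(a\in\Sigma)\P(b\in\Sigma)-\P(a,b\in\Sigma)\big).$$
By \eqref{boo} and Fatou's lemma,
$$\liminf_{n\to\infty}\sigma_i^2\ge\sum_{d\ge1}d\cdot\frac{\sin^2(\phi d)}{\pi^2d^2}=\infty.$$
Theorem \ref{transfer} now applies. After removing the conditioning, we conclude that
\begin{equation}\label{poissonized}
 \E f_n(k_{n+c\sqrt n})\to\langle F\rangle_\Pi\quad\text{for every fixed } c\in\R.
\end{equation}

\subsection{Fixing the size}

To pass from \eqref{poissonized} to $f_n(n)$, we show that $f_n$ is equicontinuous on the scale $\sqrt n$. By the branching rules, Plancherel partitions of $k$ and $k+1$ can be coupled by giving probability $\dim\lambda\dim\Lambda/(k+1)!$ to each pair $(\lambda,\Lambda)$ in which $\Lambda$ is obtained from $\lambda$ by adding a box. Among the pairs for which this box lies in a given row, each of $\lambda,\Lambda$ determines the other. So by the Cauchy--Schwarz inequality, the box lies in that row with probability at most
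$$\frac{\sqrt{k!\,(k+1)!}}{(k+1)!}=\frac1{\sqrt{k+1}}.$$
(This is the argument used by Vershik and Kerov \cite{vk85} for the first row.) Our observable depends on only $m+1$ rows, and so
$$|f_n(k+1)-f_n(k)|\le\frac{m+1}{\sqrt{k+1}}.$$

By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which the functions $s\mapsto f_n(\lfloor n+s\sqrt n\rfloor_+)$ converge locally uniformly to a continuous function $f \colon \R\to[0,1]$. The variable $(k_{n+c\sqrt n}-n)/\sqrt n$ converges in distribution to a Gaussian of mean $c$ and variance one. Thus \eqref{poissonized} gives
$$\int_\R\big(f(s)-\langle F\rangle_\Pi\big)e^{-s^2/2}e^{cs}\,ds=0$$
for all real $c$. By uniqueness of Laplace transforms, $f$ is identically equal to $\langle F\rangle_\Pi$. Evaluating at $s=0$, we obtain $f_n(n)\to\langle F\rangle_\Pi$, which proves Theorem \ref{plancherel}.

\end{document}
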